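\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{cond}[lemma]{Conditions}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{construction}[lemma]{Construction}
\newenvironment{myproof}{\noindent{\bf Proof}:}{\hfill$\square$\vskip 3mm}
\newcommand{\sr}{\rightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\C}{{\mathcal C}}

\begin{document}
\parskip=2mm

\begin{center}
{\bf\Large Thin fillers and the identity types\\[2mm] defined by a universe category}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Voevodsky's theorem that a J-structure on a universe $p$ in a category $\C$ induces, functorially, a J-structure on the C-system $CC(\C,p)$. We also prove his two criteria for the existence of J-structures on $p$. The eliminator $J$ is determined by the set of its values, which we call thin fillers, and a homomorphism commutes with $J$ as soon as it preserves this set. Functoriality can therefore be checked on a single internal Hom-object, where it follows from two equations.
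\end{abstract}

\tableofcontents

\section{Introduction}

A category $\C$ with a universe $p$ and a final object determines a C-system $CC(\C,p)$ \cite{Vuniv}, that is, a contextual category in the sense of Cartmell \cite{Cartmell}. In \cite{V} Voevodsky expressed the rules for intensional identity types as a structure on a C-system, called a J-structure. For locally cartesian closed $\C$ he defined a corresponding structure $(Eq,\Omega,Jp)$ on $p$ and proved the following.
\begin{enumerate}
\item The extensions of $(Eq,\Omega)$ to a J-structure on $p$ correspond to the diagonals of one commutative square.
\item Such a diagonal exists under either of two sets of conditions on classes of fibrations and trivial cofibrations.
\item A J-structure on $p$ induces a J-structure on $CC(\C,p)$.
\item A universe category functor compatible with J-structures induces a homomorphism of C-systems with J-structures.
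\end{enumerate}
We prove these statements, with no additional hypotheses, in Construction \ref{c.diag}, Theorem \ref{t.exist}, Construction \ref{c.J} and Theorem \ref{t.funct} respectively.

The principle behind (1) and (3) is well known: the lifting problems for the reflexivity morphism are classified by an object of $\C$, and a solution of the universal problem solves all of them naturally. It is used by Kapulkin and Lumsdaine \cite[\S1.4]{KL}, Lumsdaine and Warren \cite{LW}, Awodey \cite[Lemma 19, Proposition 20]{Awodey} and Riehl \cite[\S3.4]{Riehl}, and is developed in general by Kapulkin and Li \cite[\S1]{KLi}. For (1) and (3) we follow this argument, writing out in coordinates the identifications of contexts that it needs. Our simplifications concern (2) and above all (4), for which we know of no earlier proof except Voevodsky's.

The eliminator takes a \emph{boundary}, consisting of a type, a motive and a term over reflexivity, and selects one of its \emph{fillers}. A filler determines its boundary, so the eliminator can be recovered from the set of fillers that it selects. Call these fillers \emph{thin}. To show that a homomorphism commutes with $J$ it is enough to show that it preserves thin fillers, and this condition does not mention boundaries. The word, and the idea of presenting a choice of fillers by a subset, are borrowed from Dakin's T-complexes \cite{Dakin}.

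This removes most of the work in (4). The proof in \cite{V} compares four internal Hom-objects of $\C$ with their counterparts in a second category. It develops a theory of functors between categories with two universes to show that the comparisons form a commutative cube, passes to a fiber product, and then follows boundaries as well as fillers through these morphisms. We compare only the object of fillers, and need neither the cube nor a comparison of the objects of boundaries. In (2), the four lemmas of \cite[\S2.3]{V} on fibrant objects and internal Hom-objects are replaced by two successive lifts.

No result of \cite{V} is used in the proofs. Besides elementary category theory we need only the construction of $CC(\C,p)$ and of the homomorphism attached to a universe category functor, both from \cite{Vuniv}. They involve no identity types and are recalled below. Numbered references to \cite{V} are to the version of May 2015. As in that paper, $f\circ g$ means $f$ followed by $g$.

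\section{J-structures on C-systems and on universes}

\subsection{Boundaries and fillers in a C-system}

For an object $\Gamma$ of a C-system, $Ob_1(\Gamma)$ is the set of objects $T$ of positive length with $ft(T)=\Gamma$. The set $\wt{Ob}_1(\Gamma)$ consists of the sections $s$ of their projections $p_T:T\sr\Gamma$, and $\partial(s)$ is the codomain of $s$. For $f:\Gamma'\sr\Gamma$ the canonical pull-back square has top arrow $q(f,T):f^*(T)\sr T$. The sections $f^*(s)$ of $p_{f^*(T)}$ and $\delta(T)$ of $p_{p_T^*(T)}$ are characterized by
\begin{equation}\label{e.sec}
f^*(s)\circ q(f,T)=f\circ s,\qquad \delta(T)\circ q(p_T,T)=Id_T.
\end{equation}
If $\Delta$ lies $k$ steps above $\Gamma$, pulling back $k$ times gives $q_k(f,\Delta):f^*(\Delta)\sr\Delta$.

\begin{definition}\rm
A \emph{J0-structure} assigns an object $IdT(o,o')\in Ob_1(\Gamma)$ to all $o,o'\in\wt{Ob}_1(\Gamma)$ with $\partial(o)=\partial(o')$. A \emph{J1-structure} over it assigns to each $o\in\wt{Ob}_1(\Gamma)$ a section $refl(o)$ with $\partial(refl(o))=IdT(o,o)$. Both assignments must commute with all $f^*$.
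\end{definition}

Given these structures and $T\in Ob_1(\Gamma)$, put $T_2=p_T^*(T)$ and
\begin{equation}\label{e.Idx}
\begin{aligned}
IdxT(T)&=IdT\big(p_{T_2}^*(\delta(T)),\,\delta(T_2)\big),\\
rf_T&=refl(\delta(T))\circ q(\delta(T),IdxT(T))\ :\ T\sr IdxT(T).
\end{aligned}
\end{equation}
The formula for $rf_T$ and the next definition presuppose the identities
\begin{equation}\label{e.pre}
\begin{gathered}
\delta(T)^*(IdxT(T))=IdT(\delta(T),\delta(T)),\qquad f^*(IdxT(T))=IdxT(f^*(T)),\\
rf_{f^*(T)}\circ q_3(f,IdxT(T))=q(f,T)\circ rf_T.
\end{gathered}
\end{equation}
They hold in any C-system. We need them only in $CC(\C,p)$, where Lemma \ref{l.coord} proves them.

\begin{definition}\rm
A \emph{boundary} over $\Gamma$ is a triple $(T,P,s_0)$ with $T\in Ob_1(\Gamma)$, $P\in Ob_1(IdxT(T))$, $s_0\in\wt{Ob}_1(T)$ and $\partial(s_0)=rf_T^*(P)$. A \emph{filler} over $\Gamma$ is a pair $(T,s)$ with $T\in Ob_1(\Gamma)$ and $s\in\wt{Ob}_1(IdxT(T))$. Its boundary is
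$$bd(T,s)=(T,\partial(s),rf_T^*(s)).$$
The action $f^*$ of $f:\Gamma'\sr\Gamma$ on boundaries and fillers pulls back $T$ along $f$, $s_0$ along $q(f,T)$, and $P$ and $s$ along $q_3(f,IdxT(T))$.
\end{definition}

\begin{definition}\label{d.J}\rm
A \emph{J2-structure} assigns to each boundary $\beta$ over each $\Gamma$ a filler $J(\beta)$ over $\Gamma$, in such a way that
$$bd(J(\beta))=\beta,\qquad f^*(J(\beta))=J(f^*(\beta)).$$
The triple $(IdT,refl,J)$ is a \emph{J-structure}. A filler is \emph{thin} if it is a value of $J$.
\end{definition}

This restates \cite[Definition 2.1.7]{V}: the first equation combines the typing of $J$ with the $\iota$-rule. It also shows that \emph{$J(\beta)$ is the only thin filler with boundary $\beta$}.

\subsection{Boundaries and fillers for a universe}

A \emph{point} of an object of $\C$ will mean a morphism into it from an arbitrary object. We describe morphisms by their effect on points.

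A universe is a morphism $p:\wt U\sr U$ together with a chosen fiber product $(X;F)$ of $F$ and $p$ for each $F:X\sr U$. Its projections are $p_{X,F}:(X;F)\sr X$ and $Q(F):(X;F)\sr\wt U$. So the points of $(X;F)$ are the pairs $(x,a)$ with $x\circ F=a\circ p$.

\begin{definition}\rm
A \emph{J0-structure} on $p$ is a morphism $Eq:(\wt U;p)\sr U$. A \emph{J1-structure} over it is a morphism $\Omega:\wt U\sr\wt U$ with $\Omega\circ p=(Id,Id)\circ Eq$.
\end{definition}

Let $E=((\wt U;p);Eq)$. Its points are the triples $(a,b,e)$ of points of $\wt U$ with $a\circ p=b\circ p$ and $e\circ p=(a,b)\circ Eq$. Define
$$\rho:E\sr U,\quad (a,b,e)\mapsto a\circ p,\qquad\qquad \omega:\wt U\sr E,\quad a\mapsto(a,a,a\circ\Omega).$$
Then $\omega\circ\rho=p$. In \cite{V}, $E$ and $\rho$ are called $E\wt U$ and $pE\wt U$.

For $F:X\sr U$ put
\begin{equation}\label{e.tower}
X_1=(X;F),\qquad X_2=(X_1;p_{X,F}\circ F),\qquad X_3=(X_2;Eq_F),
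\end{equation}
where $Eq_F$ sends a point $(x,a,b)$ of $X_2$ to $(a,b)\circ Eq$. The points of $X_3$ are the quadruples $(x,a,b,e)$ in which $(a,b,e)$ is a point of $E$ over $x\circ F$. Hence $X_3$ is a fiber product $X\times_U E$.

From now on $\C$ is locally cartesian closed, with final object $pt$. For $r:B\sr U$ and an object $V$, let $pr:I_r(V)\sr U$ be the internal Hom from $B$ to $U\times V$ over $U$. Points $n$ of $I_r(V)$ and $b$ of $B$ with $n\circ pr=b\circ r$ have an evaluation $n[b]$, which is a point of $V$, and $y\circ(n[b])=(y\circ n)[y\circ b]$.

The universal property of $I_r(V)$ reads as follows. Let $F:X\sr U$, let $X\times_U B$ be \emph{any} fiber product of $F$ and $r$, with projections $\pi$ and $v$, and let $g:X\times_U B\sr V$. Then there is a unique $n:X\sr I_r(V)$ with
\begin{equation}\label{e.name}
n\circ pr=F,\qquad(\pi\circ n)[v]=g.
\end{equation}
We call $n$ the \emph{name} of $(F,g)$. Functoriality of the internal Hom gives the morphisms $I_r(h):I_r(V)\sr I_r(W)$, for $h:V\sr W$, and $I^\omega(V):I_\rho(V)\sr I_p(V)$. They are the morphisms over $U$ satisfying
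$$(n\circ I_r(h))[b]=n[b]\circ h,\qquad (n\circ I^\omega(V))[a]=n[a\circ\omega].$$
Let $I=I_\rho(\wt U)$. Let $Fp$ be the fiber product of $I^\omega(U):I_\rho(U)\sr I_p(U)$ and $I_p(p):I_p(\wt U)\sr I_p(U)$, regarded as an object over $U$. Let $coJ:I\sr Fp$ have components $I_\rho(p)$ and $I^\omega(\wt U)$.

\begin{definition}\rm
A \emph{J2-structure} on $p$ over $(Eq,\Omega)$ is a morphism $Jp:Fp\sr I$ with $Jp\circ coJ=Id$. The triple $(Eq,\Omega,Jp)$ is a \emph{J-structure} on $p$.
\end{definition}

\begin{lemma}\label{l.rep}
Let $F:X\sr U$. Under the formation of names:
\begin{enumerate}
\item morphisms $X\sr I$ over $U$ correspond bijectively to morphisms $s:X\times_U E\sr\wt U$, and morphisms $X\sr Fp$ over $U$ to pairs $(P,s_0)$ forming a commutative square
\begin{equation}\label{e.sq}
\begin{CD}
X\times_U\wt U @>s_0>> \wt U\\
@VId\times\omega VV @VVpV\\
X\times_U E @>P>> U
\end{CD}
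\end{equation}
\item composition with $coJ$ corresponds to $s\mapsto(s\circ p,\,(Id\times\omega)\circ s)$;
\item precomposition with $f:X'\sr X$ corresponds to precomposition of $s$, $P$ and $s_0$ with $f\times Id$.
\end{enumerate}
\end{lemma}
\begin{myproof}
Let $n$ be the name of $(F,g)$. By (\ref{e.name}), the morphisms $n\circ I_r(h)$, $n\circ I^\omega(V)$ (when $r=\rho$) and $f\circ n$ are the names of
$$(F,\ g\circ h),\qquad (F,\ (Id\times\omega)\circ g),\qquad (f\circ F,\ (f\times Id)\circ g).$$
The first two formulas turn the equation defining the fiber product $Fp$ into the commutativity of (\ref{e.sq}), and they give assertion 2. The third gives assertion 3.
\end{myproof}

The \emph{universal square} is the square (\ref{e.sq}) for $X=Fp$ whose name is $Id_{Fp}$. A \emph{diagonal} of a square is a lift making both triangles commute.

\begin{problem}
To construct a bijection between the J2-structures over $(Eq,\Omega)$ and the diagonals of the universal square.
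\end{problem}
\begin{construction}\label{c.diag}\rm
A section of $coJ$ is a morphism over $U$, so it is the name of a unique $s:Fp\times_U E\sr\wt U$. By Lemma \ref{l.rep}(2), the name of $s$ is a section of $coJ$ exactly when $s$ is a diagonal of the universal square.
\end{construction}

\subsection{Existence of J-structures from two classes of morphisms}

Let $TC$ and $FB$ be classes of morphisms of $\C$. We abbreviate ``the right lifting property with respect to $TC$'' to RLP, and call $B$ \emph{fibrant} if $B\sr pt$ is in $FB$. Voevodsky's two sets of conditions are as follows.

\begin{cond}\label{condA}\rm
(a) $FB$ is the class of morphisms with the RLP. (b) If $E_1\sr B$ and $E_2\sr B$ are in $FB$ and $i:E_1\sr E_2$ is a morphism over $B$ in $TC$, then the base change of $i$ along any $B'\sr B$ is in $TC$.
\end{cond}

\begin{cond}\label{condB}\rm
(a) $pt$ is fibrant. (b) A morphism with fibrant codomain is in $FB$ if and only if it has the RLP. (c) If $B$ is fibrant, $Y\sr B$ is in $FB$ and $i:Z\sr W$ is in $TC$, then $i\times Id:Z\times_B Y\sr W\times_B Y$ is in $TC$ for any $W\sr B$.
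\end{cond}

\begin{theorem}\label{t.exist}
Let $(Eq,\Omega)$ be a J1-structure on $p$ with $p\in FB$ and $\omega\in TC$. Suppose that Conditions \ref{condA} hold, or that Conditions \ref{condB} hold and $U$ is fibrant. Then $(Eq,\Omega)$ extends to a J-structure on $p$.
\end{theorem}
\begin{myproof}
In both cases a morphism into $U$ is in $FB$ exactly when it has the RLP. The RLP is stable under base change and composition, and $\rho$ is a composite of $p$ and two base changes of $p$. So $p$ has the RLP and $\rho\in FB$. By Construction \ref{c.diag} it now suffices to show that $Id_{Fp}\times\omega$ is isomorphic to a morphism in $TC$. In the first case this is \ref{condA}(b). In the second case it follows from \ref{condB}(c) once we know that $Fp\sr U$ has the RLP.

Take $i:Z\sr W$ in $TC$, a morphism $W\sr U$, and a morphism $Z\sr Fp$ over $U$. By Lemma \ref{l.rep} the latter is a square $(P,s_0)$ over $Z$, and we must extend it to a square over $W$. By \ref{condB}(c), both
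$$Z\times_U E\sr W\times_U E\qquad\text{and}\qquad Z\times_U\wt U\sr W\times_U\wt U$$
are in $TC$. By \ref{condB}(a,b) the morphism $U\sr pt$ has the RLP, so $P$ extends to $P':W\times_U E\sr U$. The restriction of $(Id\times\omega)\circ P'$ to $Z\times_U\wt U$ is $(Id\times\omega)\circ P=s_0\circ p$. Since $p$ has the RLP, $s_0$ extends to $s_0':W\times_U\wt U\sr\wt U$ with $s_0'\circ p=(Id\times\omega)\circ P'$. The pair $(P',s_0')$ is the required square.
\end{myproof}

\subsection{The J-structure on $CC(\C,p)$ and its thin fillers}

We recall $CC(\C,p)$ from \cite{Vuniv}. Each of its objects $\Gamma$ has an underlying object of $\C$, which we also write as $\Gamma$, and its morphisms are the morphisms of underlying objects. The object of length $0$ has underlying object $pt$. The elements of $Ob_1(\Gamma)$ are the pairs $T=(\Gamma,F)$ with $F:\Gamma\sr U$. The underlying object of $T$ is $(\Gamma;F)$, and $p_T=p_{\Gamma,F}$. Finally $f^*(T)=(\Gamma',f\circ F)$, and $q(f,T)$ is $(x,a)\mapsto(x\circ f,a)$.

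Write $|T|=F$, and for a section $s$ of $p_T$ write $|s|=s\circ Q(F)$. Thus $s$ is $x\mapsto(x,x\circ|s|)$. We obtain bijections $Ob_1(\Gamma)\cong Hom(\Gamma,U)$ and $\wt{Ob}_1(\Gamma)\cong Hom(\Gamma,\wt U)$. Using (\ref{e.sec}) we have
\begin{equation}\label{e.dict}
|\partial(s)|=|s|\circ p,\quad |f^*(T)|=f\circ|T|,\quad |f^*(s)|=f\circ|s|,\quad |\delta(T)|=Q(|T|).
\end{equation}
Given $(Eq,\Omega)$, define $IdT$ and $refl$ by
\begin{equation}\label{e.IdT}
|IdT(o,o')|=(|o|,|o'|)\circ Eq,\qquad |refl(o)|=|o|\circ\Omega.
\end{equation}
By (\ref{e.dict}) these operations commute with $f^*$, and $\Omega\circ p=(Id,Id)\circ Eq$ gives $\partial(refl(o))=IdT(o,o)$. So they are a J0-structure and a J1-structure over it.

\begin{lemma}\label{l.coord}
Let $T=(\Gamma,F)$ and $D=IdxT(T)$. Then $D$ is a fiber product $\Gamma\times_U E$ with projections
\begin{equation}\label{e.proj}
\pi_T=p_D\circ p_{T_2}\circ p_T,\qquad v_T=\big(p_D\circ p_{T_2}\circ Q(|T|),\ p_D\circ Q(|T_2|),\ Q(|D|)\big).
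\end{equation}
The identities (\ref{e.pre}) hold, $rf_T=Id\times\omega$, and $q_3(f,D)=f\times Id$.
\end{lemma}
\begin{myproof}
The points of $T_2$ are triples $(x,a,b)$. By (\ref{e.dict}), the morphisms $|p_{T_2}^*(\delta(T))|$ and $|\delta(T_2)|$ are the coordinates $a$ and $b$. Hence $|D|=Eq_F$, and $T,T_2,D$ form the tower (\ref{e.tower}) for $X=\Gamma$. This proves the first assertion.

The section $\delta(T)$ is $(x,a)\mapsto(x,a,a)$. So $\delta(T)\circ|D|=(Q(F),Q(F))\circ Eq$, which is the first identity of (\ref{e.pre}). The two factors of $rf_T$ act by
$$(x,a)\mapsto(x,a,a\circ\Omega)\mapsto(x,a,a,a\circ\Omega),$$
so $rf_T=Id\times\omega$.

For $f:\Gamma'\sr\Gamma$ we have $q(f,T)\circ p_T\circ F=p_{f^*(T)}\circ f\circ F$. Hence $f^*(T_2)=(f^*(T))_2$, and $q_2(f,T_2)$ is $(x,a,b)\mapsto(x\circ f,a,b)$. Composing this with $Eq_F$ gives $Eq_{f\circ F}$. Hence $f^*(D)=IdxT(f^*(T))$, and $q_3(f,D)$ is $(x,a,b,e)\mapsto(x\circ f,a,b,e)$. Both sides of the last identity of (\ref{e.pre}) are now $f\times\omega$.
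\end{myproof}

\begin{problem}
Given a J-structure $(Eq,\Omega,Jp)$ on $p$, to construct a J2-structure on $CC(\C,p)$ over the structures (\ref{e.IdT}).
\end{problem}
\begin{construction}\label{c.J}\rm
Apply Lemma \ref{l.rep} to $X=\Gamma$ and $F=|T|$, using $T$ and $IdxT(T)$ as the two fiber products. By Lemma \ref{l.coord} and (\ref{e.dict}), a filler $(T,s)$ amounts to $F$ and a morphism $|s|:\Gamma\times_U E\sr\wt U$. Likewise a boundary $(T,P,s_0)$ amounts to $F$ and a commutative square $(|P|,|s_0|)$ of the form (\ref{e.sq}). Taking names therefore gives bijections
$$N:\{\text{fillers over }\Gamma\}\sr Hom(\Gamma,I),\qquad N:\{\text{boundaries over }\Gamma\}\sr Hom(\Gamma,Fp).$$
By assertions 2 and 3 of Lemma \ref{l.rep}, they turn $bd$ into $-\circ coJ$ and $f^*$ into $f\circ-$. Define $J$ by
$$N(J(\beta))=N(\beta)\circ Jp.$$
The two equations of Definition \ref{d.J} become $Jp\circ coJ=Id$ and the associativity of composition.
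\end{construction}

The formula for $J$ is the one that characterizes Voevodsky's eliminator \cite[Remark 2.4.10]{V}, so the two J-structures coincide. Since every morphism $\Gamma\sr Fp$ is the name of a boundary, we get the description on which the rest of the paper is based:
\begin{equation}\label{e.thin}
\text{\emph{a filler is thin if and only if its name factors through $Jp$.}}
\end{equation}

\section{Functoriality}

\subsection{Universe category functors and J-structures}

A universe category functor $(\C,p)\sr(\C',p')$ is a triple $(\Phi,\phi,\wt\phi)$. The functor $\Phi$ takes $pt$ to a final object and the chosen squares of $p$ to pull-back squares. The morphisms $\phi:\Phi(U)\sr U'$ and $\wt\phi:\Phi(\wt U)\sr\wt U'$ form a pull-back square with $\Phi(p)$ and $p'$. Both categories are locally cartesian closed here, but $\Phi$ need not preserve internal Hom-objects or other fiber products.

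For points $F$ of $U$ and $a$ of $\wt U$ put $F^\Phi=\Phi(F)\circ\phi$ and $a^\Phi=\Phi(a)\circ\wt\phi$. Then $(a\circ p)^\Phi=a^\Phi\circ p'$. We will extend this notation to the points of $E$ and $I$. In all four cases
\begin{equation}\label{e.nat}
(y\circ g)^\Phi=\Phi(y)\circ g^\Phi.
\end{equation}

\begin{definition}\label{d.comp}\rm
The functor is \emph{compatible with $Eq$ and $Eq'$} if
$$((a,b)\circ Eq)^\Phi=(a^\Phi,b^\Phi)\circ Eq'$$
for all points $(a,b)$ of $(\wt U;p)$. It is \emph{compatible with $\Omega$ and $\Omega'$} if moreover $(a\circ\Omega)^\Phi=a^\Phi\circ\Omega'$ for all points $a$ of $\wt U$.
\end{definition}

By (\ref{e.nat}) it is enough to test these equations on identity morphisms, where they are the squares of \cite[Definitions 3.2.4, 3.2.7]{V}. Assume compatibility with $Eq$ and $Eq'$. For a point $\epsilon=(a,b,e)$ of $E$, the triple $\epsilon^\Phi=(a^\Phi,b^\Phi,e^\Phi)$ is then a point of $E'$ over $(\epsilon\circ\rho)^\Phi$.

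\begin{problem}
To construct $\wt\zeta:\Phi(I)\sr I'$ such that, with $n^\Phi=\Phi(n)\circ\wt\zeta$,
\begin{equation}\label{e.zeta}
(n\circ pr)^\Phi=n^\Phi\circ pr,\qquad (n[\epsilon])^\Phi=n^\Phi[\epsilon^\Phi]
\end{equation}
for all points $n$ of $I$ and all points $\epsilon$ of $E$ over $n\circ pr$.
\end{problem}
\begin{construction}\label{c.zeta}\rm
For any $G:Z\sr U$, pasting two pull-back squares shows that $\Phi((Z;G))$ is a fiber product of $G^\Phi$ and $p'$, with projections $\Phi(p_{Z,G})$ and $Q(G)^\Phi$. Apply this to the three steps of the tower (\ref{e.tower}) for $X=I$ and $F=pr$.

The first two steps identify the points of $\Phi(X_2)$ with the triples $(x,a',b')$ satisfying $a'\circ p'=b'\circ p'=x\circ pr^\Phi$. By compatibility with $Eq$ and $Eq'$, the morphism $(Eq_F)^\Phi$ sends such a triple to $(a',b')\circ Eq'$. The third step therefore identifies the points of $\Phi(X_3)$ with the quadruples $(x,a',b',e')$ in which $(a',b',e')$ is a point of $E'$ over $x\circ pr^\Phi$. In other words, if $\pi$ and $v$ are the projections of $X_3=I\times_U E$, then $\Phi(\pi)$ and $v^\Phi$ exhibit $\Phi(X_3)$ as $\Phi(I)\times_{U'}E'$.

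Let $ev=\pi[v]:X_3\sr\wt U$, and define $\wt\zeta$ to be the name of $(pr^\Phi,ev^\Phi)$:
$$\wt\zeta\circ pr=pr^\Phi,\qquad (\Phi(\pi)\circ\wt\zeta)[v^\Phi]=ev^\Phi.$$
Precomposing these equations with $\Phi(n)$ and $\Phi((n,\epsilon))$ respectively gives (\ref{e.zeta}).
\end{construction}

This is the morphism $\wt\zeta_{\bf\Phi}$ of \cite[\S3.2]{V}. Indeed, that morphism is defined as the name of $(pr^\Phi,\Phi(ev))$ followed by $I_{\rho'}(\wt\phi)$.

\begin{definition}\label{d.compJ}\rm
A functor compatible with $Eq,Eq'$ and with $\Omega,\Omega'$ is \emph{compatible with $Jp$ and $Jp'$} if there is a morphism $R:\Phi(Fp)\sr Fp'$ with
$$\Phi(Jp)\circ\wt\zeta=R\circ Jp'.$$
\end{definition}

\begin{remark}\rm
In \cite[Definition 3.2.10]{V} the same equation is required for one particular morphism $R=R_{\bf\Phi}$, obtained from the cube mentioned in the introduction. So every functor that is compatible in Voevodsky's sense is compatible in ours, and we never have to construct $R_{\bf\Phi}$. No choice is involved in our definition, since necessarily $R=\Phi(Jp)\circ\wt\zeta\circ coJ'$.
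\end{remark}

\subsection{Homomorphisms of C-systems and thin fillers}

A homomorphism of C-systems is a functor $H$ that preserves length, $ft$, the projections and the canonical squares. It commutes with $\partial$ and, by (\ref{e.sec}), with $\delta$ and with the pull-back of sections.

Suppose that $H$ also commutes with $IdT$ and $refl$. It then commutes with every operation occurring in (\ref{e.Idx}), so
$$H(T_2)=(H(T))_2,\qquad H(IdxT(T))=IdxT'(H(T)),\qquad H(rf_T)=rf'_{H(T)}.$$
Consequently $H$, applied to each component, takes boundaries to boundaries and fillers to fillers, and it commutes with $bd$. It is a \emph{homomorphism of C-systems with J-structures} if in addition $H(J(\beta))=J'(H(\beta))$ for all $\beta$.

\begin{lemma}\label{l.thin}
If $H$ commutes with $IdT$ and $refl$ and takes thin fillers to thin fillers, then it is a homomorphism of C-systems with J-structures.
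\end{lemma}
\begin{myproof}
The filler $H(J(\beta))$ is thin and has boundary $H(\beta)$. The only such filler is $J'(H(\beta))$.
\end{myproof}

\subsection{Functoriality of $(IdT,refl,J)$}

By \cite{Vuniv}, a universe category functor defines a homomorphism
$$H:CC(\C,p)\sr CC(\C',p')$$
and isomorphisms $\psi_\Gamma:H(\Gamma)\sr\Phi(\Gamma)$ in $\C'$. For $f:\Delta\sr\Gamma$ and $T\in Ob_1(\Gamma)$ they satisfy
\begin{equation}\label{e.H}
H(f)\circ\psi_\Gamma=\psi_\Delta\circ\Phi(f),\quad |H(T)|=\psi_\Gamma\circ|T|^\Phi,\quad Q(|H(T)|)=\psi_T\circ Q(|T|)^\Phi.
\end{equation}

\begin{theorem}\label{t.funct}
If the functor is compatible with $Eq$ and $Eq'$, then $H$ commutes with $IdT$. If it is also compatible with $\Omega$ and $\Omega'$, then $H$ commutes with $refl$. If it is also compatible with $Jp$ and $Jp'$, then $H$ is a homomorphism of C-systems with J-structures.
\end{theorem}
\begin{myproof}
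For a morphism $g$ from $\Gamma$ to $U$, $\wt U$, $E$ or $I$, put $\ov g=\psi_\Gamma\circ g^\Phi$. Precomposition with $\psi_\Gamma$ commutes with forming tuples and with evaluation. Hence $\ov{(a,b,e)}=(\ov a,\ov b,\ov e)$, and the equations of Definition \ref{d.comp} and (\ref{e.zeta}) remain true with bars in place of $(-)^\Phi$. By (\ref{e.nat}) and (\ref{e.H}),
\begin{equation}\label{e.bar}
\ov{f\circ g}=H(f)\circ\ov g,\qquad \ov{|T|}=|H(T)|,\qquad \ov{Q(|T|)}=Q(|H(T)|).
\end{equation}
Since $|s|=s\circ Q(|\partial(s)|)$, it follows that $\ov{|s|}=|H(s)|$. Applying the bar to (\ref{e.IdT}) now gives
$$|H(IdT(o,o'))|=(|H(o)|,|H(o')|)\circ Eq',\qquad |H(refl(o))|=|H(o)|\circ\Omega'.$$
These are the first two assertions.

For the third, let $(T,s)$ be a filler over $\Gamma$ with name $n$, so that
$$n\circ pr=|T|,\qquad (\pi_T\circ n)[v_T]=|s|.$$
The morphisms (\ref{e.proj}) are built from projections and morphisms $Q(|-|)$ of the objects $T$, $T_2$ and $IdxT(T)$. Hence $H(\pi_T)=\pi_{H(T)}$ and, by (\ref{e.bar}), $\ov{v_T}=v_{H(T)}$. Applying the bar to the two equations for $n$ gives
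$$\ov n\circ pr=|H(T)|,\qquad (\pi_{H(T)}\circ\ov n)[v_{H(T)}]=|H(s)|.$$
So $\ov n$ is the name of $(H(T),H(s))$. If $(T,s)$ is thin, then $n=c\circ Jp$ for some $c$ by (\ref{e.thin}), and
$$\ov n=\psi_\Gamma\circ\Phi(c)\circ\Phi(Jp)\circ\wt\zeta=(\psi_\Gamma\circ\Phi(c)\circ R)\circ Jp'.$$
By (\ref{e.thin}) again, $(H(T),H(s))$ is thin. Lemma \ref{l.thin} completes the proof.
\end{myproof}

\begin{thebibliography}{9}

\bibitem{Awodey} S.~Awodey, \emph{Natural models of homotopy type theory}, Math. Structures Comput. Sci. 28 (2018), 241--286. Numbering as in arXiv:1406.3219.

\bibitem{Cartmell} J.~Cartmell, \emph{Generalised algebraic theories and contextual categories}, Ann. Pure Appl. Logic 32 (1986), 209--243.

\bibitem{Dakin} M.~K.~Dakin, \emph{Kan complexes and multiple groupoid structures}, Ph.D. thesis, University of Wales, 1977.

\bibitem{KLi} K.~Kapulkin and Y.~Li, \emph{A toolkit for structured lifts}, arXiv:2512.14988.

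\bibitem{KL} K.~Kapulkin and P.~L.~Lumsdaine, \emph{The simplicial model of univalent foundations (after Voevodsky)}, J. Eur. Math. Soc. 23 (2021), 2071--2126. arXiv:1211.2851.

\bibitem{LW} P.~L.~Lumsdaine and M.~A.~Warren, \emph{The local universes model: an overlooked coherence construction for dependent type theories}, ACM Trans. Comput. Log. 16 (2015). arXiv:1411.1736.

\bibitem{Riehl} E.~Riehl, \emph{On the $\infty$-topos semantics of homotopy type theory}, arXiv:2212.06937.

\bibitem{Vuniv} V.~Voevodsky, \emph{A C-system defined by a universe category}, Theory Appl. Categ. 30 (2015), no.~37, 1181--1214. arXiv:1409.7925.

\bibitem{V} V.~Voevodsky, \emph{Martin-Lof identity types in the C-systems defined by a universe category}, arXiv:1505.06446, May 2015. Published as \emph{Martin-L\"of identity types in C-systems}, Publ. Math. IH\'ES 138 (2023), 1--67.

\end{thebibliography}

\end{document}
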